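\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\RV}{\operatorname{RV}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}

\title{Short proofs of the asymptotic counts of\\ tree-child and reticulation-visible networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of three counting theorems of Pons Viver. For tree-child networks, one contour deformation solves the Pons--Batle recurrence as a series over the zeros of the Airy function. It identifies the scaling function for networks with $n$ leaves and $x\sqrt n$ reticulations. It also reduces the maximal and total counts to a real Laplace integral, which yields the amplitude $\pi\Ai'(a_1)$ and corrections of every order.

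For reticulation-visible networks, we obtain both bounds on the pressure from one change of measure. The argument improves the logarithmic error from $O(n^{2/3}\log^{2/3}n)$ to $O(\sqrt n\log n)$.
\end{abstract}

\tableofcontents

\section{Introduction}
The numbers of tree-child and of reticulation-visible networks with $n$ leaves both have the form $n^{2n}e^{O(n)}$. Pons Viver \cite{PV26} recently found an asymptotic equivalent for the first and the exponential rate of the second. This paper reaches those results by shorter routes.

For tree-child networks, the starting point is an identity conjectured by Pons and Batle \cite{PB21}. It was proved in \cite{Lin26} with the help of \cite{CFLLWY24}, and again in \cite{YZ26}. Fuchs, Yu and Zhang \cite{FYZ21} had determined the total count up to a bounded factor. Two proofs of an equivalent are now available. In \cite{PV26}, a Girsanov computation for Brownian motion with parabolic drift identifies a coefficient formula. That formula is evaluated through two nested complex saddles, one of them cubic, and a perturbation argument passes from the maximal count to the total. Independently, Maci\'a and Stufler \cite{MS26} expand the total to all orders by comparing products of transfer matrices with an Airy semigroup. We replace these steps by an exact formula.

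For reticulation-visible networks, the starting point is the component method \cite{GYZ19,CF24}. The proof in \cite{PV26} rewrites the count as a weighted sum over words. It compares that sum with a relaxed model through factorial moments, solves a variational problem, and returns to the discrete sum by a local limit estimate on a mesh. We keep its weights and its optimal curve. The comparison theorem, the variational problem and the local estimate are replaced by one identity and Kolmogorov's inequality.

\subsection{The principal results}
Let $T_{n,k}$ count tree-child networks with $n$ leaves and $k$ reticulations, and put $M_n=T_{n,n-1}$ and $T_n=\sum_{k<n}T_{n,k}$. Denote the area of a standard Brownian excursion by $\cA$, and set
\[
 F(z)=e^{-z^2/3}\,\E e^{-\sqrt2z\cA}.
\]
Section~\ref{sec:exact} proves that, for $x=k/\sqrt n\in[0,X]$,
\begin{equation}\label{critical}
 \frac{T_{n,k}}{\binom nk(2n+2k-3)!!}
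 =F(x)-\frac{xF''(x)+x^2F'(x)}{2\sqrt n}+O_X(n^{-1}).
\end{equation}
It also expresses $T_{n,k}$ through the zeros $0>a_1>a_2>\cdots$ of $\Ai$. In the maximal case, for $n\ge2$, the formula reads
\[
 M_n=6\cdot4^{n-1}n!\sum_{\nu\ge1}\Ai'(a_\nu)
       \int_0^\infty v^{3n-3}e^{-v^3/3+a_\nu v}\,dv .
\]
Put $\lambda=(3n)^{1/3}$ and $D_n=\lambda^{-2}e^{a_1\lambda}(12/e^2)^nn^{2n}$. Section~\ref{sec:max} deduces
\begin{align}
 M_n&=\pi\Ai'(a_1)D_n\exp\left\{\frac{a_1^2}{6\lambda}-\frac{a_1}{\lambda^2}
       +\frac{13}{6\lambda^3}+O(\lambda^{-4})\right\},\label{maximal}\\
 T_n&=\sqrt e\,\pi\Ai'(a_1)D_n\exp\left\{\frac{a_1^2}{6\lambda}
       -\frac{23a_1}{24\lambda^2}+\frac{209}{96\lambda^3}+O(\lambda^{-4})\right\}.\label{total}
\end{align}

Let $\RV_{n,r}$ count reticulation-visible networks with $n$ leaves and $r$ reticulations. For $z>0$ put
\[
 Z_n(z)=\frac1{M_n}\sum_r\RV_{n,r}z^{3n-3-r},\qquad
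 \cC(x)=\frac{1-2zx}{(1-2zx)^{3/2}-x}.
\]
Write $\rho$ for the positive pole of $\cC$ and $\xi\in(0,\rho)$ for the root of $\xi\cC'(\xi)=\cC(\xi)$, and set
\begin{equation}\label{Lambda}
 \frac1{\Lambda(z)}=\frac12\left\{\int_\xi^\rho\frac{dx}{\cC'(x)}+\frac{\xi}{\cC'(\xi)}\right\}.
\end{equation}
Sections~\ref{sec:diagrams} and \ref{sec:pressure} prove, locally uniformly in $z>0$, that
\begin{equation}\label{pressure}
 \log Z_n(z)=n\log\frac{\Lambda(z)}{12}+O(\sqrt n\log n).
\end{equation}

Formulas \eqref{critical}--\eqref{total} are those of \cite[Theorems 2.3, 3.1 and 4.1]{PV26}. Formula \eqref{pressure} is \cite[Theorem 11.1]{PV26} with a smaller error.

\subsection{Conventions and scope}
A network is a finite simple acyclic digraph with four kinds of vertices. Listed by indegree and outdegree, these are one root $(0,1)$, leaves $(1,0)$ labelled $1,\dots,n$, tree vertices $(1,2)$ and reticulations $(2,1)$. We count up to label-preserving isomorphism. \emph{Tree-child} means that each vertex other than a leaf has a non-reticulation child. \emph{Reticulation-visible} means that each reticulation lies on all paths from the root to some leaf.

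Apart from textbook facts, the proofs assume only \eqref{PB} and \eqref{spectral} below. No result of \cite{PV26} or \cite{MS26} is assumed, and borrowed ideas are credited where they appear. We do not repeat the deduction in \cite{PV26} of mode locations and large deviations from the pressure. Its bounded sector ratio, skeleton-defect tail, leaf laws and small-defect asymptotics are not needed here and are not reproved.

\section{An exact Airy series for tree-child networks}\label{sec:exact}

\subsection{The recurrence and the excursion transform}
For $m\ge0$ and $0\le k\le m+1$ define $c_{m,k}$ by
\begin{equation}\label{rec}
 \begin{gathered}
 c_{m,0}=(2m-1)!!,\qquad c_{m,m+1}=0,\\
 c_{m,k}=c_{m,k-1}+(2m+k-1)c_{m-1,k}\qquad(1\le k\le m).
 \end{gathered}
\end{equation}
The Pons--Batle identity \cite{Lin26,YZ26} states that
\begin{equation}\label{PB}
 T_{n,k}=\frac{n!}{(n-k)!}\,c_{n-1,k}\qquad(0\le k\le n).
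\end{equation}
The classical formula for the Laplace transform of $\cA$ \cite[Equation (80)]{Janson07} states that, for $p>0$,
\begin{equation}\label{spectral}
 F(p^{3/2})=2\sqrt\pi\,p^{3/2}e^{-p^3/3}\sum_{\nu\ge1}e^{a_\nu p}.
\end{equation}
Since $\cA\ge0$, it implies
\begin{equation}\label{theta}
 \sum_{\nu\ge1}e^{a_\nu x}\le x^{-3/2}\qquad(x>0).
\end{equation}

At time $t$ the excursion is distributed as the norm of three independent centred Gaussians of variance $t(1-t)$. Hence $\E\cA=\sqrt{\pi/8}$. Applying Jensen's inequality, as in \cite{PV26}, we also get
\[
 \E e^{3\cA^2/2}\le\int_0^1(1-3t(1-t))^{-3/2}\,dt\le8.
\]
Because $\sqrt2|x|\cA\le\frac32\cA^2+\frac13x^2$, the function $F$ is entire and
\begin{equation}\label{Fbound}
 |F(z)|\le8e^{(\Im z)^2/3}.
\end{equation}
In particular \eqref{spectral} extends to $\Re p>0$. Finally, we recall the Airy integral
\begin{equation}\label{airy}
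 \Ai^{(r)}(a)=\frac1{2\pi i}\int_{-\sigma-i\infty}^{-\sigma+i\infty}
       q^re^{-q^3/3+aq}\,dq\qquad(\sigma>0).
\end{equation}

\subsection{Solution of the recurrence}
Put $Q_N(z)=\int_0^\infty u^Ne^{-u^2+zu}\,du$, and let $\partial$ denote differentiation acting on $\Ai$. The first formula below is equivalent to the coefficient solution in \cite{PV26}. We obtain it from the second, which makes the diagonal boundary condition evident.

\begin{theorem}[Exact solution]\label{thm:exact}
For $m\ge0$ and $0\le k\le m+1$,
\begin{equation}\label{coefficient}
 c_{m,k}=\frac{2^{m+k+1}}{\sqrt\pi}\,[z^k]F(z)Q_{2m+k}(z).
\end{equation}
If moreover $m+k\ge2$, then
\begin{equation}\label{series}
 \boxed{c_{m,k}=6\cdot2^{m+k}\int_0^\infty v^{2m+k}e^{-v^3/3}
  \sum_{\nu\ge1}e^{a_\nu v}\bigl[(v+\partial)^{m-k+1}\Ai\bigr](a_\nu)\,dv,}
\end{equation}
and the sum and integral may be interchanged.
\end{theorem}

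\begin{proof}
Write $\hat c_{m,k}$ for the right side of \eqref{coefficient}, and put $N=2m+k$ and $j=m-k+1$. We first prove \eqref{series} for $\hat c_{m,k}$, assuming $m+k\ge2$.

\paragraph{Opening the contour.}
Let $\gamma$ be the curve $p=(1+y^2)^{-1}+iy$, $y\in\mathbb R$, oriented upwards. Along its image $\Gamma$ under $z=p^{3/2}$, the argument increases from $-3\pi/4$ to $3\pi/4$. On $\gamma$ we have $\Re p^3\ge-3$, so \eqref{theta} gives
\begin{equation}\label{ongamma}
 \sum_\nu\bigl|e^{-p^3/3+a_\nu p}\bigr|=O(|p|^3).
\end{equation}
Thus $F(z)/z^3$ is bounded on $\Gamma$.

Outside a large disc, the negative axis cuts the region to the left of $\Gamma$ into two domains. Each lies in a sector of opening $\pi/3$ adjacent to that axis. By \eqref{Fbound}, the function $F(z)/z^3$ is bounded on the rest of their boundaries and has order at most two. The Phragm\'en--Lindel\"of principle shows that it is bounded in both domains. There $\Re z\le-|z|/2$, so $Q_N(z)=O(|z|^{-N-1})$ and
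\[
 F(z)Q_N(z)z^{-k-1}=O(|z|^{1-2m-2k})=O(|z|^{-3}).
\]
Cauchy's integral for $[z^k]FQ_N$ can therefore be taken along $\Gamma$.

\paragraph{Completing the cube.}
The substitution $u=\sqrt p\,v$ gives
\[
 Q_N(p^{3/2})=p^{(N+1)/2}\int_0^\infty v^Ne^{-pv^2+p^2v}\,dv
\]
for $p>0$, and hence for $\Re p>0$. Insert this, \eqref{spectral} and $dz=\frac32p^{1/2}dp$ into the Cauchy integral. The powers of $p$ combine to $p^j$, and we find
\[
 \hat c_{m,k}=\frac{6\cdot2^{m+k}}{2\pi i}\int_\gamma\int_0^\infty
   \sum_\nu p^jv^Ne^{-p^3/3+p^2v-pv^2+a_\nu p}\,dv\,dp .
\]
For large $p\in\gamma$ we have $\Re p^2\le-|p|^2/2$. By \eqref{ongamma}, the inner sum and integral of absolute values are then $O(|p|^{j+1-2N})=O(|p|^{-4})$. So we may integrate in $p$ first. With $q=p-v$, the exponent separates as
\[
 \bigl(-v^3/3+a_\nu v\bigr)+\bigl(-q^3/3+a_\nu q\bigr).
\]
For fixed $v>0$, Gaussian decay in $\Im q$ lets us move $\gamma-v$ to its asymptote $\Re q=-v$. Since $p^j=(v+q)^j$, formula \eqref{airy} now gives \eqref{series} for $\hat c_{m,k}$.

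\paragraph{Checking the recurrence.}
Integration by parts gives $2Q_N=zQ_{N-1}+(N-1)Q_{N-2}$, which is the recurrence in \eqref{rec} for $\hat c$. Also $\hat c_{m,0}=2^m\Gamma(m+\frac12)/\sqrt\pi=(2m-1)!!$. For $k=m+1$ and $m\ge1$, every term of \eqref{series} contains the factor $\Ai(a_\nu)=0$. Lastly $\hat c_{0,1}=0$, because $[z]FQ_1=\sqrt\pi/4-\E\cA/\sqrt2=0$. Hence $\hat c=c$.
\end{proof}

\subsection{The critical scale}
\begin{theorem}[Critical expansion]
For each fixed $X$, formula \eqref{critical} holds uniformly for $0\le k\le X\sqrt n$.
\end{theorem}

\begin{proof}
As in \cite{PV26}, we expand term by term. Assume $X\ge1$, and write $\varepsilon=n^{-1/2}$ and $F(z)=\sum f_jz^j$. By \eqref{PB}, \eqref{coefficient} and the gamma integral, the left side of \eqref{critical} equals
\[
 \sum_{j=0}^kf_j\prod_{i=0}^{j-1}g_i,\qquad
 g_i=(k-i)\frac{\Gamma(n+k-1-i/2)}{\Gamma(n+k-1/2-i/2)}.
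\]
From $\Gamma(s-\frac12)/\Gamma(s)=s^{-1/2}(1+O(1/s))$ we get, for $0\le i\le k$,
\[
 g_i=x-\varepsilon(i+x^2/2)+O_X((1+i)\varepsilon^2).
\]
Define $g_i$ for $i>k$ by the two main terms. As $g_k=0$, we may extend the sum to all $j\le X\sqrt n$. In that range $x$ and the $|g_i|$ are bounded by some $Y=Y(X)\ge1$, and Taylor's formula gives
\[
 \prod_{i<j}g_i=x^j-\frac\varepsilon2\bigl(j(j-1)x^{j-1}+jx^{j+1}\bigr)
       +O_X(j^4Y^j\varepsilon^2).
\]
For $j>X\sqrt n$, the displayed main terms are themselves $O_X(j^4Y^j\varepsilon^2)$. Multiply by $f_j$ and sum. The series $\sum|f_j|j^4Y^j$ converges because $F$ is entire.
\end{proof}

\section{The maximal and total counts}\label{sec:max}
\begin{theorem}\label{thm:max}
Both $M_n/D_n$ and $T_n/D_n$ have asymptotic expansions to all orders in powers of $1/\lambda$. Their first terms are given by \eqref{maximal} and \eqref{total}.
\end{theorem}

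The proof occupies this section. We write $a=a_1$ and assume $n\ge5$.

\subsection{Reduction to the first zero}
For $0\le j\le n$, formulas \eqref{PB} and \eqref{series} give
\[
 T_{n,n-j}=3\cdot4^nn!\int_0^\infty v^{3n-2}e^{-v^3/3}\sum_\nu
 \frac{e^{a_\nu v}}{j!}\Bigl[\Bigl(\frac12+\frac\partial{2v}\Bigr)^j\Ai\Bigr](a_\nu)\,dv.
\]
Take $j=1$, or sum over $j$ with the binomial theorem. Both $M_n$ and $T_n$ then have the form
\begin{equation}\label{common}
 3\cdot4^nn!\int_0^\infty v^{3n-2}e^{-v^3/3}G(v)\,dv,\qquad
 G(v)=\sum_\nu e^{a_\nu v}\sum_{r=1}^n\epsilon_r\frac{\Ai^{(r)}(a_\nu)}{r!\,(2v)^r}.
\end{equation}
For $M_n$ we have $\epsilon_r=\mathbf1_{\{r=1\}}$. For $T_n$ we have $\epsilon_r=\sum_{i\le n-r}2^{-i}/i!$, which is at most $\sqrt e$ and equals $\sqrt e+O_r(2^{-n})$.

Inserting $|q|^r/r!\le\sigma^{-r}e^{\sigma|q|}$ in \eqref{airy} shows, with an absolute constant, that
\[
 \Ai^{(r)}(a_\nu)/r!=O(\sigma^{-r-1}e^{-\sigma a_\nu})\qquad(0<\sigma\le1).
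\]
For $v\le2$ take $\sigma=v/2$. Then \eqref{theta} gives $G(v)=O(\sigma^{-2n-5/2})$, so this range contributes $O(8^n)$ to the integral. For $v\ge2$ take $\sigma=1$. The zeros other than $a$ contribute $O(e^{a_2v})$ to $G(v)$. For fixed $R$, the terms with $r>R$ contribute $O(e^{av}v^{-R-1})$. Thus \eqref{common} equals
\begin{equation}\label{reduced}
 3\cdot4^nn!\left\{\sum_{r=1}^R\frac{\epsilon_r\Ai^{(r)}(a)}{2^rr!}J_{r+2}
       +O_R(J_{R+3})+O(8^n)\right\},
\end{equation}
where $J_h=\int_2^\infty v^{3n-h}e^{-v^3/3+av}\,dv$.

\subsection{A real Laplace integral}
\begin{lemma}\label{laplace}
For fixed $h$,
\[
 J_h=\sqrt{\frac{2\pi}{3\lambda}}\,\lambda^{3n-h}e^{-n+a\lambda}
 \exp\left\{\frac{(a-h/\lambda)^2}{6\lambda}+\frac{2h-1}{12\lambda^3}+O(\lambda^{-4})\right\},
\]
and the expansion continues to all orders in $1/\lambda$.
\end{lemma}

\begin{proof}
Let $\phi(v)$ be the logarithm of the integrand. For $|s|\le1$,
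\[
 \phi(\lambda+s)-\phi(\lambda)=-\frac32\lambda s^2+\Bigl(a-\frac h\lambda\Bigr)s
 +\frac{hs^2}{2\lambda^2}-\frac{s^4}{4\lambda}
 +O\Bigl(\frac{|s|^3}{\lambda^3}+\frac{|s|^5}{\lambda^2}\Bigr).
\]
Since $\phi$ is concave, the range $|s|>1$ contributes $O(e^{\phi(\lambda)-\lambda})$. The first two terms define a Gaussian weight of mass $\sqrt{2\pi/(3\lambda)}\,e^{(a-h/\lambda)^2/(6\lambda)}$, mean $O(1/\lambda)$ and variance $1/(3\lambda)$. Its normalized second and fourth moments are $1/(3\lambda)+O(\lambda^{-2})$ and $1/(3\lambda^2)+O(\lambda^{-3})$. The other terms are uniformly small, and expanding their exponential gives the formula. All further Taylor coefficients and Gaussian moments are polynomials in $1/\lambda$, so longer expansions give every order.
\end{proof}

Together with \eqref{reduced} and Stirling's series, the lemma proves that the complete expansions exist. In particular,
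\[
 \frac32\,4^nn!\,J_3=\pi D_n\exp\left\{\frac{a^2}{6\lambda}-\frac a{\lambda^2}
  +\Bigl(\frac32+\frac5{12}+\frac14\Bigr)\frac1{\lambda^3}+O(\lambda^{-4})\right\},
\]
where $1/4$ comes from $n!$. With $R=4$ this proves \eqref{maximal}. The equation $\Ai''(x)=x\Ai(x)$ gives
\[
 \Ai(a+w)=\Ai'(a)\bigl(w+aw^3/6+w^4/12+\cdots\bigr),
\]
and the lemma gives $J_{3+r}/J_3=\lambda^{-r}(1+O(\lambda^{-2}))$. Therefore
\[
 \frac{T_n}{M_n}=\sqrt e\left(1+\frac a{24\lambda^2}+\frac1{96\lambda^3}+O(\lambda^{-4})\right),
\]
which proves \eqref{total}. \qed

\section{Reticulation-visible networks and chord diagrams}\label{sec:diagrams}
From now on $n\ge2$ and $m=n-1$.

\subsection{Components and skeletons}
A \emph{component} of a network is a connected component of the subgraph induced by its tree vertices. Its \emph{children} are the leaves and reticulations with a parent in it. A child is \emph{private} if all its parents lie in the component. The next lemma is a form of the component theorem of \cite{GYZ19}; see \cite{CF24}.

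\begin{lemma}\label{visible}
A network is reticulation-visible if and only if no reticulation has a reticulation as its child and every component has a private child.
\end{lemma}

\begin{proof}
Assume the two conditions. Below any reticulation is a leaf or a component. In the second case, move to a private child and repeat. We arrive at a leaf, and every path from the root to that leaf contains all the reticulations met.

Conversely, let $D$ be a component without a private child, or a single reticulation whose child is a reticulation. Every non-root vertex outside $D$ has a parent outside $D$. Hence every leaf can be reached from the root while avoiding $D$. So $D$ does not hang from the root, and the reticulation forming $D$ or lying directly above it is not visible.
\end{proof}

In a reticulation-visible network, contract each component to a \emph{node}, and replace each private reticulation and its three arcs by a single arc. The result is a \emph{skeleton}: a tree-child network whose tree vertices, the nodes, may have any outdegree at least two. Outdegree one cannot occur, since it would come from parallel arcs. Every vertex of a skeleton reaches a labelled leaf through vertices of indegree one, so a skeleton has no nontrivial automorphism.

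By this rigidity and Lemma~\ref{visible}, the networks with a given skeleton correspond bijectively to independent choices at its nodes. Suppose a node has $c$ children, of which $b$ are not reticulations and $d$ are leaves. Choose $j$ of these leaves to attach directly, and put a new reticulation above each of the other $b-j$ non-reticulation children. Then choose the component in $w_{c,b-j}$ ways. Here $w_{c,i}$ counts rooted binary trees whose tips carry $c$ labels, with $i$ prescribed labels used twice, the others used once, and no two sibling tips labelled alike.

\begin{lemma}\label{local}
For $c\ge2$ and $0\le i\le c$,
\[
 w_{c,0}=(2c-3)!!,\qquad w_{c,1}=(c-1)(2c-3)!!,\qquad
 w_{c,i}\le e\,2^{-i}(2c+2i-3)!!.
\]
\end{lemma}

\begin{proof}
Distinguish the two copies of each repeated label. The $2^i$ permutations that swap copies act on the $(2N-3)!!$ trees with $N=c+i$ distinct tips. For $i=1$, the swap fixes exactly the $(2c-3)!!$ trees in which the copies are siblings. This gives $w_{c,1}$.

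In general we bound the number of orbits, counting fixed trees by deletion as in \cite{Fusy16}; see also \cite{BKM17,Zhang26}. Let $g$ swap $k\ge1$ pairs. If $N\ge3$, deleting one of these pairs from a fixed tree leaves a fixed tree with $2N-5$ arcs. The arc that carried the first deleted tip determines the original tree. Indeed, the second tip hung from the image arc, and if the two arcs coincide then the tips, having equal depth, were siblings. By induction, with the case $N=2$ trivial, the proportion of trees fixed by $g$ is at most $\prod_{l<k}(2N-3-4l)^{-1}$. Since $N\ge2i$, we have $2N-3-4l\ge i-l$. Burnside's lemma now gives $w_{c,i}\le2^{-i}(2N-3)!!\sum_k1/k!$.
\end{proof}

\subsection{An exact sum over diagrams}
A \emph{diagram} consists of a perfect matching of $\{1,\dots,2m\}$, whose chords have right ends $P_1<\dots<P_m$, and integers
\[
 0=L_0\le L_1\le\dots\le L_m=L_{m+1}=2m,\qquad P_i\le L_i\quad(i\le m).
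\]
Chord $i$ is the one ending at $P_i$. \emph{Row} $i$ is the interval $(L_{i-1},L_i]$, for $1\le i\le n$. A \emph{division} cuts every row into consecutive nonempty \emph{blocks}.

Consider a block with $t$ points that contains both ends of exactly $r$ chords. Let $d$ count those chords $i$ among them for which row $i+1$ is empty, plus one if the block ends its row. Give the block the weight
\begin{equation}\label{W}
 W=\frac{2^rz^{t-1}}{(r+1)\,t!}\sum_{j=0}^d\binom djw_{t-r+1,\,r+1-j}\,z^j.
\end{equation}
The next proposition merges the refinement identity of \cite{PV26} with the word encoding of \cite{FYZ21}.

\begin{proposition}\label{diagrams}
Let $S$ be the sum, over all divided diagrams, of the product of the block weights. Then $M_nZ_n(z)=n!\,S$.
\end{proposition}

\begin{proof}
To \emph{order} a skeleton, make two choices at each node. First select a successor among its $b$ non-reticulation children. Then write a word containing each of the other $b-1$ twice and each reticulation child once. The word has length $t=c+b-2$, and there are $b\,t!/2^{b-1}$ possibilities in all. We claim that ordered skeletons correspond bijectively to divided diagrams with the $n$ leaf labels assigned to the rows.

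In an ordered skeleton, every letter occurs twice among all the words; join its occurrences by a chord. The arcs to successors split the nodes and leaves into $n$ paths, each ending at a leaf. One path hangs from the root. Each other path begins at a letter or just below a reticulation letter, and this pairs these $m$ paths with the chords. Write the words of the root path as the blocks of row $1$. For $i=1,\dots,m$, write as row $i+1$ the path paired with the $i$th chord to be completed. That chord is complete by the end of row $i$. Otherwise every unwritten path would begin strictly below a node of an unwritten path, contradicting acyclicity. We have thus obtained a divided diagram.

Conversely, turn each row into a path through its blocks, ending at its leaf, and attach the root to the first path. If chord $i$ joins two different blocks, make them the parents of a reticulation placed above path $i+1$. If it lies within one block, join that block directly to the start of path $i+1$. All connections point forwards and no arcs are parallel. A block becomes a node with $b=r+1$, $c=t-r+1\ge2$ and $d$ leaf children, and its points supply its word. The two constructions are mutually inverse.

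The factor $2^r/((r+1)t!)$ in \eqref{W} cancels the number of orderings at the node, and the sum lists its expansions. The expanded network has $m-\sum r+\sum(r+1-j)$ reticulations, with sums over blocks. Since $\sum t=2m$, subtracting this from $3m$ leaves $\sum(t-1+j)$, the exponent of $z$.
\end{proof}

\subsection{The kernel}
By Lemma~\ref{local}, a block with $r=0$ has weight
\[
 (t+z)\frac{(2t-1)!!}{t!}z^{t-1}\quad\text{if it ends its row},\qquad
 t\,\frac{(2t-1)!!}{t!}z^{t-1}\quad\text{otherwise}.
\]
For any block, call this expression its \emph{plain weight}. The second expression has generating function $\Omega(x)=x(1-2zx)^{-3/2}$. Let $C_\ell$ be the total plain weight of all divisions of a row of length $\ell$. Then
\[
 \sum_{\ell\ge0}C_\ell x^\ell=1+\frac{\Omega(x)+(1-2zx)^{-1/2}-1}{1-\Omega(x)}=\cC(x).
\]
Singleton blocks have weight at least one, so $C_\ell\ge1$.

For $r\ge1$ we have $d\le r+1\le t$, and hence $\binom dj(2t+1-2j)!!\le(2t+1)!!/j!$. With $\chi=e^{1+2z}$, Lemma~\ref{local} gives
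\begin{equation}\label{chi}
 W\le\chi\,\frac{(2t+1)!!}{2(r+1)\,t!}z^{t-1}\le\chi\cdot(\text{plain weight}).
\end{equation}

\section{The pressure by a change of measure}\label{sec:pressure}
\begin{theorem}\label{thm:pressure}
Formula \eqref{pressure} holds uniformly for $z$ in compact subsets of $(0,\infty)$. In particular,
\[
 \log\sum_r\RV_{n,r}=2n\log n+n\log(\Lambda(1)/e^2)+O(\sqrt n\log n).
\]
\end{theorem}

By \eqref{maximal}, $\log(M_n/n!)=m\log(12m/e)+O(m^{1/3})$. In view of Proposition~\ref{diagrams}, it suffices to show, for large $m$, that
\begin{equation}\label{goal}
 \log S=m\log(\Lambda m/e)+O(\sqrt m\log m).
\end{equation}
We use Cram\'er's exponential tilting, with parameters that follow the curve found in \cite[Section 10]{PV26}.

\subsection{The curve}
The number $\rho$ solves $\Omega(\rho)=1$. Thus $\rho<\min(1,1/(2z))$, and the pole is simple. The function $x-\cC/\cC'$ has derivative $\cC\cC''/\cC'^2>0$, is negative at $0$ and tends to $\rho$ at $\rho$. Its unique zero is $\xi$. Integrating $(\cC/\cC'^2)'=1/\cC'-2\cC\cC''/\cC'^3$ turns \eqref{Lambda} into $\Lambda^{-1}=\int_\xi^\rho\cC\cC''/\cC'^3$. The equation
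\[
 u=\Lambda\int_{x(u)}^\rho\frac{\cC\cC''}{\cC'^3}\qquad(0<u<1)
\]
therefore defines a function $x(u)$ decreasing from $\rho$ to $\xi$. Define three more functions of $u$ by
\[
 y=x-\frac{\cC(x)}{\cC'(x)},\qquad \mu=\frac{x\cC'(x)}{\cC(x)},\qquad
 h=\frac{\Lambda y}{\cC'(x)}.
\]
Differentiation gives
\begin{equation}\label{ode}
 \frac{dy}{du}=-\frac{\cC'(x)}\Lambda=-\frac yh,\qquad \frac{dh}{du}=\mu-2.
\end{equation}
For $j=0,1,2$, the function $(\rho-x)^{j+1}\cC^{(j)}(x)$ is positive and continuous in $(x,z)$ for $\xi\le x\le\rho$. Hence, uniformly for $z$ in a compact set,
\begin{equation}\label{orders}
 \rho-x\asymp u^{1/3},\qquad \mu\asymp u^{-1/3},\qquad
 y\asymp1-u,\qquad h\asymp u^{2/3}(1-u).
\end{equation}
All constants below have the same uniformity.

\subsection{The tilting identity}
Fix a large integer $N$. For $1\le i\le N$, let $x_i,y_i,\mu_i,h_i$ be the values at $u=i/(N+1)$, and put $H_i=(N+1)h_i$. Take independent random variables with laws
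\[
 \PP(p_i=p)=\frac1{\mu_i}\Bigl(\frac{y_i}{x_i}\Bigr)^{p-1}\quad(p\ge1),\qquad
 \PP(\ell_i=\ell)=\frac{C_\ell x_i^\ell}{\cC(x_i)}\quad(\ell\ge0).
\]
Both have mean $\mu_i$ and variance $O((\rho-x_i)^{-2})$. By \eqref{orders}, the variances sum to $O(N)$. Write $P_i$ and $L_i$ for the partial sums of the two sequences.

For $i<N$ define the positive numbers $\alpha_i=\log(y_i/y_{i+1})$ and $\beta_i=\log(x_i/x_{i+1})$. Then
\begin{gather}
 \sum\beta_i=O(1),\qquad \sum\alpha_i=O(\log N),\qquad \sum1/H_i=O(\log N),\label{sums}\\
 1/\alpha_i=H_i+O(N^{1/3}),\qquad
 \mu_2+\dots+\mu_i=2i+H_i+O(N^{1/3}).\label{means}
\end{gather}
The first line follows from \eqref{orders}, as do $H_1=O(N^{1/3})$ and $H_N\asymp1$. For the second line, note that $dh/du=O(N^{1/3})$ when $u\ge1/(N+1)$. Its first estimate is then the mean value theorem for $\log y$, using \eqref{ode}. Its second compares the sum with the integral of $\mu=2+dh/du$. Here $\mu$ is monotone, being the mean of an exponential family.

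The probability of a given value of the pair $(p_i,\ell_i)$ is
\[
 \frac{C_{\ell_i}x_i^{\ell_i-p_i}y_i^{p_i-1}}{\cC'(x_i)}
 =\frac{H_iC_{\ell_i}}{\Lambda(N+1)}\,x_i^{\ell_i-p_i}y_i^{p_i-2}.
\]
Multiply over $i$ and sum the exponents by parts. Writing $\PP(p,\ell)$ for the probability of the whole outcome, we obtain
\begin{equation}\label{tilt}
 \boxed{\prod_{i=1}^NH_iC_{\ell_i}=\bigl(\Lambda(N+1)\bigr)^N\PP(p,\ell)\,
 x_N^{P_N-L_N}y_N^{2N-P_N}\prod_{i<N}e^{-\alpha_i(P_i-2i)-\beta_i(L_i-P_i)}.}
\end{equation}

\subsection{The upper bound}
Call a chord \emph{short} if its length is at most $\sqrt m$. At most $2\sqrt m$ blocks have more than $\sqrt m$ points, and every other block with $r\ge1$ contains a short chord. By \eqref{chi}, the divisions of a diagram with row lengths $\ell_i$ have total weight at most
\[
 \chi^{2\sqrt m+\#\{\text{short chords}\}}\prod_{i\le m}C_{\ell_i}.
\]
Fix the right ends and choose the left ends in order. Chord $i$ has $P_i-2i+1$ possible left ends, and at most $\sqrt m$ of them make it short. With $\Delta=1+\chi\sqrt m$, it follows that
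\[
 S\le\chi^{2\sqrt m}\sum_{P,L}\ \prod_{i\le m}(P_i-2i+\Delta)\,C_{\ell_i},
\]
where $2i\le P_i\le L_i$ and $P_m=L_m=2m$.

Apply \eqref{tilt} with $N=m$. The powers of $x_N$ and $y_N$ equal one, and the factors involving $\beta_i$ are at most one. Using $te^{-\alpha t}\le1/(e\alpha)$ at $t=P_i-2i+\Delta$, and then $\sum\PP(p,\ell)\le1$, we get
\[
 S\le\chi^{2\sqrt m}(\Lambda n)^m\frac\Delta{H_m}\prod_{i<m}\frac{e^{\alpha_i\Delta-1}}{\alpha_iH_i}.
\]
By \eqref{means}, $1/(\alpha_iH_i)\le\exp\{O(m^{1/3})/H_i\}$. Now \eqref{sums} gives the upper bound in \eqref{goal}.

\subsection{The lower bound}
Let $s=\lceil\kappa\sqrt m\,\rceil$ for a large constant $\kappa$, and take $N=m-8s$. Let $E$ be the event that $p_1=4s$, $\ell_1=6s$ and
\[
 |P_i-p_1-2i-H_i|\le s,\qquad |L_i-\ell_1-2i-H_i|\le s\qquad(1\le i\le N).
\]
By \eqref{means} and Kolmogorov's maximal inequality, the displayed conditions have probability at least $1/2$ when $\kappa$ is large enough. They are independent of $(p_1,\ell_1)$. The prescribed value of that pair has probability $e^{-O(s)}$, by \eqref{orders} and $C_\ell\ge1$. Thus $\PP(E)\ge e^{-O(s)}$. On $E$, for large $m$,
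\begin{equation}\label{onE}
 \begin{gathered}
 H_i+3s\le P_i-2i\le H_i+5s,\qquad 0\le L_i-P_i\le4s,\\
 \ell_i\le3s\quad(i\ge2),\qquad L_N\le2N+8s=m+N.
 \end{gathered}
\end{equation}

Extend each outcome in $E$ by $P_i=m+i$ and $L_i=2m$ for $N<i\le m$. These extra right ends all lie in row $N+1$. Choose the left ends in order, allowing no chord to lie within one of the rows $2,\dots,N$. By \eqref{onE}, there are at least $H_i$ choices for $i\le N$. For $i>N$ there are $m-i+1\ge1$.

Divide rows $1$ and $N+1$ into singletons, and rows $2,\dots,N$ arbitrarily. No block then contains a chord, so every weight is plain. Consequently
\[
 S\ge\frac1{C_{6s}}\sum_{(p,\ell)\in E}\ \prod_{i\le N}H_iC_{\ell_i},
 \qquad C_{6s}\le\cC(\xi)\xi^{-6s}=e^{O(s)}.
\]
Apply \eqref{tilt} again. The powers of $x_N$ and $y_N$ are at least one, because both numbers lie in $(0,1)$. By \eqref{means} and \eqref{onE},
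\[
 \alpha_i(P_i-2i)+\beta_i(L_i-P_i)\le1+6s\alpha_i+4s\beta_i .
\]
Hence \eqref{sums} gives $S\ge(\Lambda N/e)^Ne^{-O(s\log m)}$. Since $N=m-O(\sqrt m)$, this is the lower bound in \eqref{goal}, and Theorem~\ref{thm:pressure} follows. \qed

\section{Finite checks}
Two small cases illustrate the normalizations; neither is used in the proofs. For $c_{1,1}=1$, the successive zeros contribute approximately $1.21-0.29+0.11-0.06+0.03-\cdots$ to \eqref{series}. For $n=2$ there is one diagram, with two divisions, and Proposition~\ref{diagrams} gives
\[
 M_2Z_2(z)=2(1+z)+z(3+2z+z^2)=2+5z+2z^2+z^3.
\]
This agrees with $\RV_{2,2}=5$ from \cite{CF24} and with the total of ten networks in \cite{PV26}.

\section{Further questions}
Formula \eqref{series} covers the whole range of $k$. It may therefore give asymptotics that are uniform between $k\asymp\sqrt n$ and $k=n-1$.

The error in \eqref{pressure} reflects the fluctuations of a free random walk, and we do not claim that it is sharp. It would be interesting to know whether the next term has order $n^{1/3}$, as it does for tree-child networks.

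\end{document}
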